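\documentclass[12pt,reqno]{amsart}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,mathtools,mathrsfs}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\NN}{\mathbb Z_{\ge0}}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\one}{\mathbf1}
\newcommand{\nn}{\mathbf n}
\newcommand{\cc}{\mathbf c}
\newcommand{\hn}{\widehat n}
\newcommand{\FF}{\mathcal F}
\newcommand{\qbin}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}_{q}}
\newcommand{\mult}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}_{q;G}}
\newcommand{\ev}[1]{\left\langle #1\right\rangle}
\newcommand{\Hseries}{\mathscr H}
\newcommand{\Aseries}{\mathscr A}
\newcommand{\Bseries}{\mathscr B}
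\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\sw}{sw}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\dist}{dist}

\title[An elementary proof of the identities for $X^a=Y^b$]
{An elementary proof of the Rogers--Ramanujan identities for $X^a=Y^b$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Huang, Lau, and Ono proved that the rank $N$ sum attached by Huang, Jiang,
and Oblomkov (HJO) to the singularity $X^a=Y^b$, divided by $(q;q)_N$,
counts balanced cylindric partitions with entries at most $N$. Their proof
depends on the compositional rational shuffle theorem. We give a short,
self-contained proof for all coprime $1<a<b$ and all $N$ that uses no
symmetric functions. We let the two edges leaving each vertex of the rank
graph $q$-commute, and we evaluate a word in the edges by sorting it. This
evaluation is a twisted trace. Applied to one commutation relation between
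cycles, it gives the $q$-difference equation that determines the HJO sums.
\end{abstract}

\maketitle

\section{Introduction}

Let $q$ be an indeterminate, and put
$(q)_n=(q;q)_n:=\prod_{j=1}^n(1-q^j)$ for $0\le n\le\infty$.
The first Rogers--Ramanujan identity states that
\begin{equation}\label{eq:RR}
 \sum_{n\ge0}\frac{q^{n^2}}{(q)_n}
 =\prod_{\substack{m\ge1\\ m\equiv\pm1\ (\mathrm{mod}\ 5)}}\frac1{1-q^m}.
\end{equation}
Gordon~\cite{Gordon} and Andrews~\cite{Andrews} found its analogues for the
larger odd moduli. This paper concerns a further extension, with one
identity for each plane curve singularity $X^a=Y^b$ with coprime exponents.
The cusp $X^2=Y^3$ gives \eqref{eq:RR}.

\subsection{The HJO conjecture and its finite form}
Fix coprime integers $1<a<b$, and put
\[
 d:=a+b,\qquad f:=ab-d,\qquad \Gamma:=a\NN+b\NN,\qquad
 G:=\NN\setminus\Gamma.
\]
Write $g\preceq h$ when $h-g\in\Gamma$. Classically, $G$ has
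$(a-1)(b-1)/2$ elements, and $f$ is its greatest element for $\preceq$.
Let $\mathcal C$ be the set of vectors $\nn\in\NN^G$ such that
$g\preceq h$ implies $n_g\le n_h$. We set $n_j=0$ for $j\notin G$ and define
\begin{gather*}
 K:=\one_{[0,b)}-\one_{[a,d)},\qquad
 Q(\nn):=\sum_{g,h\in G}K(h-g)n_gn_h,\\
 P_G(\nn):=\prod_{g\in G}
 \frac{(q)_{n_g-n_{g-d}}}{(q)_{n_g-n_{g-a}}(q)_{n_g-n_{g-b}}},\qquad
 \mult N\nn:=\frac{(q)_N}{(q)_{N-n_f}}P_G(\nn).
\end{gather*}
In their study of Quot schemes of $X^a=Y^b$, Huang, Jiang, and Oblomkov
(HJO)~\cite{HJO} introduced the sums
\begin{equation}\label{eq:sums}
 F_N(q)=N_{a,b;N}(q,1):=\sum_{\substack{\nn\in\mathcal C\\ n_f\le N}}
 \mult N\nn q^{Q(\nn)},\qquad
 Z_{a,b}(q):=\sum_{\nn\in\mathcal C}P_G(\nn)q^{Q(\nn)}.
\end{equation}
They conjectured \cite[Conjecture~1.7]{HJO} that
\begin{equation}\label{eq:HJO}
 Z_{a,b}(q)=\prod_{m\ge1}
 (1-q^m)^{1-\one_{d\mid m}-\min\{a,\,b,\,\dist(am,d\ZZ)\}}.
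\end{equation}
For $a=2$ this is an Andrews--Gordon identity. Huang, Lau, Ono, and
Paule~\cite{HLOP} settled four cases with $a=3$, and Lau and
Ono~\cite{LO} settled all of them. Huang, Lau, and Ono (HLO)~\cite{HLO}
then obtained the whole conjecture from a finite identity involving the
cylindric partitions of Gessel and Krattenthaler~\cite{GK}.

The \emph{balanced profile} $\cc=(c_0,\ldots,c_{a-1})$ is given by
$c_i:=\lfloor(i+1)b/a\rfloor-\lfloor ib/a\rfloor$.
A \emph{cylindric partition} of profile $\cc$ consists of partitions
$\lambda^{(i)}$, indexed by $i\in\ZZ/a\ZZ$, such that
\[
 \lambda^{(i)}_j\ge\lambda^{(i+1)}_{j+c_i}\qquad(0\le i<a,\ j\ge1).
\]
Its volume is the sum of all its entries. Let $C_\cc(q)$ count these objects
by volume, and let $C_{\cc,\le N}(q)$ count those with no entry above $N$.
Our purpose is to give an elementary proof of the main theorem of HLO.

\begin{theorem}[{\cite[Theorem~1.1]{HLO}}]\label{thm:main}
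If $1<a<b$ are coprime and $N\ge0$, then
\[
 F_N(q)=(q)_N\,C_{\cc,\le N}(q).
\]
\end{theorem}

The limit $N\to\infty$ and Borodin's product for $C_\cc(q)$ then give the
infinite identity.

\begin{corollary}[{\cite[Corollary~1.2]{HLO}}]\label{cor:HJO}
The identity \eqref{eq:HJO} holds.
\end{corollary}

The only previous proof known to us is that of HLO. It expresses $F_N$
through the dinv statistic, with the help of \cite{HJO,Huang}. It then
applies the compositional rational shuffle theorem \cite{BGLX,Mellit}, and
it shows that a specialization of the slope operators on symmetric
functions is multiplicative. The proof below needs none of this. Its
ingredients are two involutions and a sorting argument, all given in full.
Borodin's product is used only for Corollary~\ref{cor:HJO}.

\subsection{Organization of the proof}
The \emph{rank graph} has vertex set $\ZZ$ and directed edges
\[
 x_r:r\longrightarrow r+a,\qquad y_r:r\longrightarrow r-b\qquad(r\in\ZZ).
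\]
Both $x_r$ and $y_r$ have weight $\lfloor r/d\rfloor$, and the weight $\wt$
of a walk is the sum of the weights of its edges. A word $w$ in two letters
$x,y$ describes a walk starting at $0$, whose weight we call $\area(w)$.
If this walk is closed and stays in $\NN$, then $w$ is a \emph{Dyck word}.
Define three elements of $\QQ((q))[[z]]$ by
\begin{gather*}
 \Aseries(z):=\sum_{w\text{ Dyck}}q^{\area(w)}z^{\operatorname{length}(w)/d},\\
 \Hseries(z):=\sum_{N\ge0}q^{d\binom N2}\frac{F_N(q)}{(q)_N}(-z)^N,\qquad
 \Bseries(z):=\sum_{N\ge0}q^{d\binom N2}C_{\cc,\le N}(q)(-z)^N.
\end{gather*}
Like HLO, we compare $\Hseries$ and $\Bseries$ through a functional
equation. Up to the sign of $z$, it is that of \cite[Theorem~1.4]{HLO}.

\begin{theorem}\label{thm:common}
We have
\begin{align}
 \Hseries(qz)&=\Aseries(z)\Hseries(z),\label{eq:H}\\
 \Bseries(qz)&=\Aseries(z)\Bseries(z).\label{eq:B}
\end{align}
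\end{theorem}

The new part is the proof of \eqref{eq:H}, which is where HLO use the
shuffle theorem. After some preliminaries in Section~\ref{sec:graph}, we
impose $x_ry_r=qy_rx_r$ and define a linear functional $\ev{\,\cdot\,}$ by
sorting. Section~\ref{sec:trace} shows that this functional is a twisted
trace and that $\Hseries=\ev{E(Y)}$. Here $E$ is a $q$-exponential, and $Y$
is the sum of the cycles with least vertex $0$. Section~\ref{sec:exchange}
proves
\[
 \Delta_{[1,h]}\,E(Y)=E(qY)\,\Delta_{[0,h]},
\]
where $\Delta_I$ is the signed sum of families of disjoint cycles in $I$.
In Section~\ref{sec:difference}, the trace property brings the two factors
$\Delta$ together. Their quotient is a sum of walks near the distant vertex
$h$, and it splits off as $\Aseries(z)$. Section~\ref{sec:cylinder} proves
\eqref{eq:B}, Section~\ref{sec:conclusion} deduces the stated results, and
Section~\ref{sec:example} gives an example.

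Several ingredients have earlier sources. The use of the rank graph,
Lemma~\ref{lem:cycles}, and the route to \eqref{eq:B} come from
\cite[Sections~6--8]{HLO}; we only shorten these arguments.
Proposition~\ref{prop:power} is a version of the return-path formula of
\cite[Section~3]{HLO}. Counting walks by their edge multiplicities and
orders of exit follows Loehr and Warrington~\cite{LW}. The sorting is a
sweep map of Armstrong, Loehr, and Warrington~\cite{ALW}, and
Lemma~\ref{lem:sweep} is a theorem of Thomas and Williams~\cite{TW}. Our
short proof of it uses the balanced rank sequences of \cite{TW,GX}. The
trace property is a form of the rotation symmetry familiar from dinv
recursions such as \cite{GMV}. Lemma~\ref{lem:cramer} is the
Cartier--Foata form of Cramer's rule \cite{CF,Foata}. Finally, the
relations in Lemma~\ref{lem:exchange} are of the type satisfied by quantum
minors, and exchanging pieces of paths is a known way to prove such
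relations \cite{Casteels,DK}; see also \cite{GoK}.

\section{Cycles and flows in the rank graph}\label{sec:graph}
We collect three facts about the rank graph. Each is used for both
equations of Theorem~\ref{thm:common}.

\subsection{Cycles}
Every step adds $a$ modulo $d$, and $\gcd(a,d)=1$. Hence any $d$
consecutive vertices of a walk represent all residues modulo $d$. A closed
walk has length $dk$ for some $k$, with $bk$ steps $x$ and $ak$ steps $y$,
so its vertices differ by at most $abk$.

Suppose that two walks start at vertices congruent modulo $d$ and are
traversed simultaneously. Their difference is a multiple of $d$ that changes
by $0$ or $\pm d$ at each step. Therefore
\begin{equation}\label{eq:nocross}
 \text{the two walks cannot change order without meeting.}
\end{equation}
The words ``above'' and ``below'' will always compare vertices in the same
residue class modulo $d$. A \emph{cycle} is a simple directed cycle, and a
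\emph{family} $\FF$ is a finite set of vertex-disjoint cycles. We write
$|\FF|$ for the number of its cycles. The notations $v\in\FF$ and
$\FF\subseteq I$ refer to its vertices.

\begin{lemma}\label{lem:cycles}
The cycles are exactly the closed walks of length $d$, up to the choice of a
starting point. The cycles of a family can be listed as
$\sigma_1<\cdots<\sigma_k$, where $<$ means strictly below in every residue
class.
\end{lemma}
\begin{proof}
A closed walk of length $d$ meets each residue class once, so it is a cycle.
Suppose that a cycle, written as a periodic sequence $(p_t)_{t\in\ZZ}$, has
length greater than $d$. Then $p_{t+d}-p_t$ never vanishes, so it has
constant sign by \eqref{eq:nocross}. This contradicts periodicity. The second
assertion follows from \eqref{eq:nocross} applied to two disjoint cycles.
\end{proof}

\subsection{Flows}
A \emph{flow} is a finite multiset of edges with endpoints in $\NN$ such
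that each vertex has equal indegree and outdegree. Let $u_r$ and $v_r$
denote the multiplicities of $x_r$ and $y_r$. Let $\mathcal M_N$ be the set
of integer sequences $(n_r)_{r\in\ZZ}$ that vanish for $r<0$, equal $N$ for
all large $r$, and satisfy $n_r\le n_{r+a}$ and $n_r\le n_{r+b}$.
These sequences parametrize flows.

\begin{lemma}\label{lem:flows}
A bijection from $\mathcal M_N$ to the flows with $dN$ edges is given by
\begin{equation}\label{eq:flow}
 u_r=n_r-n_{r-b},\qquad v_r=n_{r-b}-n_{r-d}.
\end{equation}
In particular, the vertex $r$ has outdegree $n_r-n_{r-d}$.
\end{lemma}
\begin{proof}
Use generating series in $T$. The degree condition
$u+v=T^au+T^{-b}v$ reads $(1-T^a)u=(1-T^b)T^{-b}v$. It holds exactly when
$u=(1-T^b)n$ and $v=T^b(1-T^a)n$ for a series $n\in\ZZ[[T]]$, which is then
unique. This is \eqref{eq:flow}. The multiplicities are nonnegative exactly
when $n_r\le n_{r+a},n_{r+b}$ for all $r$. They have finite support exactly
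when $(n_r)$ is eventually periodic with both periods $a$ and $b$, that is,
eventually constant. The number of edges is then $\sum_r(n_r-n_{r-d})$,
which is $d$ times this constant.
\end{proof}

\subsection{Cramer's rule}
From now on we regard the edges as variables, and \emph{variables with
different subscripts commute}. A walk stands for the product of its edges
in the order of traversal. A cycle or a family stands for the product of its
edges in any order. For $I\subseteq\ZZ$ and $v\in I$, define the formal sums
\[
 \Delta_I:=\sum_{\FF\subseteq I}(-1)^{|\FF|}\FF,\qquad
 W_{I,v}:=\sum_{\pi}\pi,
\]
where $\pi$ runs over the walks in $I$ from $v$ to $v$. The empty family and
the empty walk each contribute $1$.

\begin{lemma}\label{lem:cramer}
We have $\Delta_I\,W_{I,v}=\Delta_{I\setminus\{v\}}$.
\end{lemma}
\begin{proof}
Consider a term $(\FF,\pi)$ of the product, and let $p_0,p_1,\ldots$ be the
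vertices of $\pi$. Take the least $j$ such that $p_j\in\FF$ or $p_j=p_i$ for
some $i<j$. By minimality, only one of these alternatives holds. In the
first case, remove the cycle through $p_j$ from $\FF$ and insert it into
$\pi$ at time $j$. In the second, remove the cycle $p_i,\ldots,p_j$ from
$\pi$ and add it to $\FF$. These operations are mutually inverse and change
the sign. They preserve the monomial $\FF\pi$, because the cycle that moves
shares no subscript with the rest of $\FF$ or with the preceding edges of
$\pi$. The index $j$ fails to exist only when $\pi$ is empty and
$v\notin\FF$.
\end{proof}

\section{The HJO sum as a twisted trace}\label{sec:trace}
We now impose one more relation, define the sorting functional, and
recover $F_N$ from the $N$th power of a single element.

\subsection{The sorting functional}
The additional relation is
\begin{equation}\label{eq:qcommute}
 x_ry_r=q\,y_rx_r\qquad(r\in\ZZ).
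\end{equation}
Let $\mathcal R$ be the resulting algebra of series $\sum_{k\ge0}X_k$, where
$X_k$ is a finite $\QQ(q)$-linear combination of words of length $dk$ in the
edges. Series with constant term $1$ are invertible in $\mathcal R$. Let
$\tau$ be the automorphism that adds one to every subscript.

Given a word $m$ in the edges, sort its letters by increasing subscript,
keeping letters with equal subscripts in their original order. Then erase the
subscripts. The resulting word in $x,y$ is the \emph{sweep} $\sw(m)$. If $m$
has length $dk$, put
\[
 \ev m:=q^{\area(\sw(m))}z^k.
\]
Replacing a factor $yx$ by $xy$ raises one vertex of a walk by $d$, and so
adds one to the area. Hence this definition respects \eqref{eq:qcommute}. It
also respects the commutation of variables with different subscripts, which
does not alter the sweep. We obtain a linear map
$\mathcal R\to\QQ(q)[[z]]$ with the following two properties.

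\begin{lemma}\label{lem:trace}
For $X,X'\in\mathcal R$, we have
\begin{equation}\label{eq:trace}
 \ev{\tau(X')X}=\ev{XX'}.
\end{equation}
If $\pi,\pi'$ are closed walks, and every subscript in $\pi$ is at most every
subscript in $\pi'$, then
\begin{equation}\label{eq:split}
 \ev{\pi\pi'}=\ev\pi\ev{\pi'}.
\end{equation}
\end{lemma}
\begin{proof}
For a word $m$, let $m_{[r]}$ be its subword of letters with subscript $r$,
with the subscripts erased. Both $\sw(mm')$ and $\sw(\tau(m')m)$ equal
\[
 \cdots m_{[r]}\,m'_{[r]}\,m_{[r+1]}\,m'_{[r+1]}\cdots,
\]
which proves \eqref{eq:trace}. In \eqref{eq:split} we have
$\sw(\pi\pi')=\sw(\pi)\sw(\pi')$. The walk described by $\sw(\pi)$ returns to
$0$, so the areas add.
\end{proof}

\subsection{The powers of a cycle sum}
Let $Y\in\mathcal R$ be the sum of the cycles with least vertex $0$. Let
$\chi$ be the indicator function of $\Gamma$ on $\ZZ$. The least elements of
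$\Gamma$ in the residue classes modulo $a$ are $0,b,\ldots,(a-1)b$, so
\begin{equation}\label{eq:apery}
 \chi_r-\chi_{r-a}=\one_{r\in\{0,b,\ldots,(a-1)b\}}.
\end{equation}
We use this to evaluate the functional on the powers of $Y$.

\begin{proposition}\label{prop:power}
For $N\ge0$, we have $\ev{Y^N}=q^{(d-1)\binom N2}F_N(q)\,z^N$.
\end{proposition}
\begin{proof}
The element $Y^N$ is the sum of the walks in $\NN$ from $0$ to $0$ that have
length $dN$ and leave $0$ exactly $N$ times. By Lemma~\ref{lem:flows}, the
edges of such a walk form a flow whose sequence $\hn\in\mathcal M_N$ has
$\hn_0=N$. The sequences with this property are precisely
\[
 \hn=\nn+N\chi\qquad(\nn\in\mathcal C,\ n_f\le N).
\]
Fix one of them, and let $u_r,v_r$ be its multiplicities.

A walk with this flow determines, at each vertex $r$, an order of exit, which
is an arrangement of $u_r$ letters $x_r$ and $v_r$ letters $y_r$. Every
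choice of arrangements comes from exactly one walk. Indeed, start at $0$ and
always take the next unused exit. By the degree condition, the walk can stop
only at $0$, after $N$ returns. Each return takes at least $d$ steps, so all
$dN$ edges have then been used. By \eqref{eq:qcommute}, the arrangements at
$r$ sum to $\qbin{u_r+v_r}{u_r}y_r^{v_r}x_r^{u_r}$, where
$\qbin{u+v}{u}=(q)_{u+v}/((q)_u(q)_v)$ is the Gaussian polynomial. Thus the
contribution of $\nn$ to $\ev{Y^N}$ is
\[
 z^Nq^{\area(w)}\prod_{r\ge0}\qbin{u_r+v_r}{u_r},\qquad
 w:=y^{v_0}x^{u_0}y^{v_1}x^{u_1}\cdots.
\]
It remains to prove that
\begin{align}
 \prod_{r\ge0}\qbin{u_r+v_r}{u_r}&=\mult N\nn,\label{eq:gaussian}\\
 \area(w)&=Q(\nn)+(d-1)\binom N2.\label{eq:quadratic}
\end{align}

\medskip\noindent\emph{The Gaussian factors.}
Since $v_{r+b}=\hn_r-\hn_{r-a}$, the left side of \eqref{eq:gaussian} is
\[
 \prod_{r\ge0}
 \frac{(q)_{\hn_r-\hn_{r-d}}}{(q)_{\hn_r-\hn_{r-a}}(q)_{\hn_r-\hn_{r-b}}}.
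\]
If $r\in G$, then none of $r-a,r-b,r-d$ lies in $\Gamma$, so these factors
give $P_G(\nn)$. Put $\phi_j:=(q)_{N-\hn_j}$, which equals $1$ on $\Gamma$.
The factor at $r\in\Gamma$ is $\phi_r\phi_{r-d}/(\phi_{r-a}\phi_{r-b})$. By
\eqref{eq:apery}, the total exponent of $\phi_{j-d}$ in these factors is
\[
 (\chi_j-\chi_{j-a})-(\chi_{j-b}-\chi_{j-d})=\one_{j=0}-\one_{j=ab}.
\]
Their product is therefore $\phi_{-d}/\phi_f=(q)_N/(q)_{N-n_f}$. This proves
\eqref{eq:gaussian}.

\medskip\noindent\emph{The quadratic form.}
Let $s_1,\ldots,s_{dN}\in\{a,-b\}$ be the steps of $w$, and let $\inv(w)$
count the pairs in which an $x$ precedes a $y$. Since $\sum s_i=0$, the
starting vertices of the steps have sum
\[
 \sum_{i<j}s_i=\frac12\sum_{i<j}(s_i-s_j)
 =d\Bigl(\inv(w)-\frac{abN^2}2\Bigr).
\]
Each residue modulo $d$ occurs $N$ times among these vertices. Hence
\begin{equation}\label{eq:areainv}
 \area(w)=\inv(w)-\frac{abN^2}2-\frac{(d-1)N}2.
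\end{equation}
By \eqref{eq:flow} and telescoping, we have
$\inv(w)=\sum_gv_{g+b}\sum_{r<g+b}u_r=B(\hn,\hn)$, where
\[
 B(\alpha,\beta):=\sum_{g\in\ZZ}(\alpha_g-\alpha_{g-a})
 (\beta_g+\beta_{g+1}+\cdots+\beta_{g+b-1}).
\]
Equation \eqref{eq:apery} and a shift of the index give, respectively,
\[
 B(\chi,\beta)=\sum_{h=0}^{ab-1}\beta_h,\qquad
 B(\nn,\beta)=\sum_{g\in G}n_g\sum_{h=g+a}^{g+d-1}(\beta_{h-a}-\beta_h).
\]
The first formula yields $B(\chi,\chi)=ab-|G|=(ab+d-1)/2$ and
$B(\chi,\nn)=\sum_gn_g$. The second yields $B(\nn,\nn)=Q(\nn)$. It also
yields $B(\nn,\chi)=-\sum_gn_g$, because for $g\in G$ the interval
$[g+a,g+d)$ lies in $[0,ab)$ and contains exactly one multiple of $b$.
Therefore $\inv(w)=Q(\nn)+N^2(ab+d-1)/2$, and \eqref{eq:areainv} becomes
\eqref{eq:quadratic}.
\end{proof}

In terms of Euler's $q$-exponential
\[
 E(t):=\sum_{N\ge0}\frac{q^{\binom N2}(-t)^N}{(q)_N},
\]
the proposition says that
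\begin{equation}\label{eq:HE}
 \ev{E(Y)}=\Hseries(z),\qquad \ev{E(qY)}=\Hseries(qz).
\end{equation}

\section{An exchange relation for cycles}\label{sec:exchange}
We next move $Y$ past a signed sum of families. Fix $h\ge ab$, so that all
cycles occurring in $Y$ lie in $[0,h]$, and put
\[
 \Delta:=\Delta_{[1,h]},\qquad
 R:=\Delta_{[1,h]}-\Delta_{[0,h]}
   =\sum_{\substack{\FF\subseteq[0,h]\\0\in\FF}}(-1)^{|\FF|-1}\FF.
\]

\begin{lemma}\label{lem:exchange}
In $\mathcal R$, we have
\[
 RY=YR,\qquad \Delta Y=qY\Delta+(1-q)R.
\]
\end{lemma}
\begin{proof}
Consider the pairs $(\FF,\sigma)$, where $\FF\subseteq[0,h]$ is a family and
$\sigma$ is a cycle with least vertex $0$. If $\sigma$ is disjoint from
$\FF$, then $0\notin\FF$ and $\FF\sigma=\sigma\FF$. Every family occurring in
$R$ equals $\FF\cup\{\sigma\}$ for exactly one such pair. Thus the disjoint
pairs contribute $(1-q)R$ to $\Delta Y-qY\Delta$. It now suffices to find an
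involution $(\FF,\sigma)\mapsto(\FF',\sigma')$ on the remaining pairs that
preserves both $|\FF|$ and the condition $0\in\FF$, and satisfies
\begin{equation}\label{eq:swap}
 \FF\sigma=\begin{cases}
 \sigma'\FF',&0\in\FF,\\
 q\,\sigma'\FF',&0\notin\FF.
 \end{cases}
\end{equation}

\medskip\noindent\emph{The arcs.}
Write $\FF=\{\sigma_1<\cdots<\sigma_k\}$, and cut $\sigma$ into arcs at the
vertices it shares with $\FF$. Consider an arc starting at a vertex $r$ of
$\sigma_i$. By \eqref{eq:nocross}, there are three possibilities.
\begin{enumerate}
\item The arc is a single edge of $\sigma_i$.
\item The arc begins with $x_r$, while $\sigma_i$ uses $y_r$. Its interior
lies above $\sigma_i$ and below $\sigma_{i+1}$, and it ends on one of these
cycles.
\item The arc begins with $y_r$, while $\sigma_i$ uses $x_r$. Its interior
lies below $\sigma_i$ and above $\sigma_{i-1}$, and it ends on one of these
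cycles.
\end{enumerate}
Here references to $\sigma_0$ or $\sigma_{k+1}$ are to be omitted. Call the
arc \emph{rising} if it ends on $\sigma_{i+1}$, and \emph{falling} if it ends
on $\sigma_{i-1}$. Since $\sigma$ is closed, it has equally many rising and
falling arcs.

If $0\notin\FF$, then exactly one arc has $0$ in its interior, and we call it
\emph{special}. As $0$ lies below $\sigma_1$, the special arc is of type~(3)
and has both ends on $\sigma_1$. If $0\in\FF$, then no arc is special. An arc
is \emph{free} if it is not rising, falling, or special.

\medskip\noindent\emph{The involution.}
A free arc has both ends on one cycle $\sigma_i$. The part of $\sigma_i$ with
the same start and the same length ends in the same residue class, and hence
at the same vertex. Exchange these two paths, for all free arcs at once. This
produces closed walks $\sigma',\sigma_1',\ldots,\sigma_k'$ of length $d$ in
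$[0,h]$.

In a given residue class, either nothing changes, or a vertex of $\sigma$
outside $\FF$ trades places with the vertex of one $\sigma_i$. Hence
$\FF':=\{\sigma_1',\ldots,\sigma_k'\}$ is a family, and $\sigma'$ meets
$\sigma_i'$ exactly where $\sigma$ meets $\sigma_i$. The vertex $0$ is not
interior to a free arc. So it stays on $\sigma'$, and it lies in $\FF'$
exactly when it lies in $\FF$. The free arcs of the new pair are therefore
the paths just received from $\FF$, and the construction is an involution.

\medskip\noindent\emph{The powers of $q$.}
The monomials $\FF\sigma$ and $\sigma'\FF'$ contain the same edges. We need
only compare the order of the two letters at each shared vertex $r$. If a
free arc starts at $r$, then the two letters change owners while the two
factors change places, so the order is the same. If a falling or special arc
starts at $r$, then $\FF\sigma$ has $x_ry_r$ where $\sigma'\FF'$ has
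$y_rx_r$, which gives a factor $q$. A rising arc gives $q^{-1}$ in the same
way. The rising and falling factors cancel, and \eqref{eq:swap} follows.
\end{proof}

Iterating the two relations gives an identity for the $q$-exponential.

\begin{proposition}\label{prop:intertwine}
For $h\ge ab$, we have $\Delta_{[1,h]}\,E(Y)=E(qY)\,\Delta_{[0,h]}$.
\end{proposition}
\begin{proof}
Lemma~\ref{lem:exchange} and induction on $N\ge1$ give
\[
 \Delta Y^N=q^NY^N\Delta+(1-q^N)Y^{N-1}R.
\]
Therefore
\[
 \Delta E(Y)=E(qY)\Delta
 -\sum_{N\ge1}\frac{q^{\binom{N-1}2}(-qY)^{N-1}}{(q)_{N-1}}R
 =E(qY)(\Delta-R).\qedhere
\]
\end{proof}

\section{The \texorpdfstring{$q$}{q}-difference equation for the HJO sums}
\label{sec:difference}
We now apply the sorting functional to Proposition~\ref{prop:intertwine}.
The series $\Aseries$ enters through the bijectivity of the sweep map.

\begin{lemma}\label{lem:sweep}
The map $\sw$ is a bijection from the walks in $\ZZ_{\le0}$ from $0$ to $0$
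onto the Dyck words.
\end{lemma}
\begin{proof}
Reversing the order of the steps shows that the two sets have the same finite
number of elements of each length $L$. So it is enough to show that $\sw$
takes values in the Dyck words and is injective.

Let $\pi$ be such a walk. After sorting, let its $i$th edge be
$r_i\to r_i+s_i$, so that $r_1\le\cdots\le r_L\le0$. Because $\pi$ is closed,
the numbers $r_i+s_i$ are a rearrangement of the $r_i$. Any $k$ of them have
sum at least $r_1+\cdots+r_k$. Thus $s_1+\cdots+s_k\ge0$, and $\sw(\pi)$ is a
Dyck word.

Suppose that $\pi'$ has the same sweep, with starting vertices
$r_1'\le\cdots\le r_L'\le0$. Among all ways of pairing the multiset $\{r_i\}$
with the multiset $\{r_i'\}$, only the increasing pairing minimizes the sum
of the squared differences. Indeed, if $r<t$ and $r'<t'$, then replacing
$(r,t'),(t,r')$ by $(r,r'),(t,t')$ lowers this sum by $2(t-r)(t'-r')$. The
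pairs $(r_i+s_i,r_i'+s_i)$ form a pairing with the same differences as the
increasing one. Hence, as multisets,
\begin{equation}\label{eq:pairs}
 \{(r_i+s_i,\,r_i'+s_i):1\le i\le L\}=\{(r_i,r_i'):1\le i\le L\}.
\end{equation}

Assume that $(r_i)\ne(r_i')$. By symmetry, we may suppose that
$c:=\max_i(r_i'-r_i)$ is positive. Put
\[
 S:=\{i:r_i'-r_i=c\},\qquad V:=\{r_i:i\in S\}.
\]
The set $V$ is nonempty, and its elements are negative. By \eqref{eq:pairs},
every edge of $\pi$ indexed by $S$ ends in $V$. If $i\in S$, $j>i$, and
$r_j=r_i$, then $r_j'\ge r_i'$ forces $j\in S$. So the last exit of $\pi$
from any vertex of $V$ is indexed by $S$ and leads to $V$ again. This is
impossible at the last visit of $\pi$ to $V$, since $\pi$ ends at
$0\notin V$.

Thus $r_i=r_i'$ for all $i$. The walks $\pi$ and $\pi'$ then have the same
order of exit at every vertex, and so they coincide.
\end{proof}

\begin{proof}[Proof of \eqref{eq:H}]
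Fix $N\ge0$ and take $h\ge ab(N+1)$. Note that
$\Delta_{[1,h]}=\tau(\Delta_{[0,h-1]})$. Applying
Proposition~\ref{prop:intertwine}, the trace property \eqref{eq:trace}, and
Lemma~\ref{lem:cramer} in turn, we obtain
\begin{equation}\label{eq:key}
 \begin{aligned}
 \ev{E(qY)}&=\ev{\Delta_{[1,h]}\,E(Y)\,\Delta_{[0,h]}^{-1}}\\
 &=\ev{E(Y)\,\Delta_{[0,h]}^{-1}\,\Delta_{[0,h-1]}}
  =\ev{E(Y)\,W_{[0,h],h}}.
 \end{aligned}
\end{equation}
Work modulo $z^{N+1}$. The terms of $E(Y)$ are multiples of closed walks in
$[0,ab]$. A closed walk through $h$ of length at most $dN$ has all its
vertices at least $h-abN\ge ab$. Hence \eqref{eq:split} factors the last
expression in \eqref{eq:key} as $\ev{E(Y)}\ev{W_{[0,h],h}}$. For the same
reason, the lower bound $0$ does not restrict the relevant walks in
$W_{[0,h],h}$. Translation does not change the sweep, so
Lemma~\ref{lem:sweep} gives $\ev{W_{[0,h],h}}\equiv\Aseries(z)$. By
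\eqref{eq:HE}, this proves \eqref{eq:H} modulo $z^{N+1}$, and $N$ was
arbitrary.
\end{proof}

\section{The \texorpdfstring{$q$}{q}-difference equation for cylindric partitions}
\label{sec:cylinder}
Equation \eqref{eq:B} comes from Lemma~\ref{lem:cramer} with commuting
variables. We first identify cylindric partitions with families of cycles, as
in \cite[Proposition~8.1]{HLO}.

\begin{proposition}\label{prop:cylinder}
For $N\ge0$, we have
\[
 \sum_{\substack{\FF\subseteq\NN\\|\FF|=N}}q^{\wt(\FF)}
 =q^{d\binom N2}C_{\cc,\le N}(q).
\]
\end{proposition}
\begin{proof}
Place the entry $\lambda^{(i)}_j$ of a cylindric partition at the integer
$r=(ib\bmod a)+a(j-1)$. Each $r\in\NN$ receives one entry, which we call
$\lambda_r$. Since $(ib\bmod a)+b=((i+1)b\bmod a)+ac_i$, the defining
inequalities become $\lambda_r\ge\lambda_{r+a}$ and
$\lambda_r\ge\lambda_{r+b}$. By taking the sets
$J_k:=\{r:\lambda_r>N-k\}$, we identify cylindric partitions with entries at
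most $N$ with chains $J_1\subseteq\cdots\subseteq J_N$ of finite order ideals
of $(\NN,\preceq)$. The volume is $\sum_k|J_k|$.

The elements of $\mathcal M_1$ are the indicator functions of the sets
$\NN\setminus J$, where $J$ is a finite order ideal. Every nonempty flow
contains a cycle, so the flows with $d$ edges are the cycles in $\NN$. Thus
Lemma~\ref{lem:flows} gives a bijection $J\mapsto\sigma_J$ from finite order
ideals to cycles in $\NN$. By the outdegree formula, the vertices of
$\sigma_J$ are the least elements of $\NN\setminus J$ in the residue classes
modulo $d$. Consequently $\wt(\sigma_J)=|J|$, and $J\subseteq J'$ exactly
when $\sigma_J$ is weakly below $\sigma_{J'}$ in every class.

Now translate $\sigma_{J_k}$ upward by $(k-1)d$. This is a bijection from
weakly increasing to strictly increasing sequences of $N$ cycles in $\NN$,
and it adds $d\binom N2$ to the weight. By Lemma~\ref{lem:cycles}, the
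strictly increasing sequences are the families.
\end{proof}

\begin{proof}[Proof of \eqref{eq:B}]
Take $I=\NN$ and $v=0$ in Lemma~\ref{lem:cramer}, and substitute
$sq^{\lfloor r/d\rfloor}$ for both $x_r$ and $y_r$, where $s^d=z$. This is
permitted because that lemma does not use \eqref{eq:qcommute}, and each
monomial in $s,q$ arises from finitely many words. Then $W_{\NN,0}$ becomes
$\Aseries(z)$, and $\Delta_{\NN}$ becomes $\Bseries(z)$ by
Proposition~\ref{prop:cylinder}. A cycle has exactly one vertex congruent to
$-1$ modulo $d$, so translating it by one adds one to its weight. Hence
$\Delta_{\ZZ_{\ge1}}$ becomes $\Bseries(qz)$. This proves \eqref{eq:B} and
completes the proof of Theorem~\ref{thm:common}.
\end{proof}

\section{The finite identity and its limit}\label{sec:conclusion}
It remains to compare the two solutions and to let $N$ tend to infinity.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
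The series $\Hseries$ and $\Bseries$ have constant term $1$. By
Theorem~\ref{thm:common}, their quotient is unchanged by $z\mapsto qz$, so it
equals $1$. Comparing coefficients of $z^N$ gives the result.
\end{proof}

For the corollary we use Borodin's formula \cite[Section~5]{Borodin}. Index
the letters of the word $w=x^{c_0}yx^{c_1}y\cdots x^{c_{a-1}}y$ by
$0,\ldots,d-1$, read modulo $d$. The formula states that
\begin{equation}\label{eq:Borodin}
 C_\cc(q)=\prod_{m\ge1}(1-q^m)^{-\one_{d\mid m}-\nu(m)},\qquad
 \nu(m):=\#\{t\in\ZZ/d\ZZ:w_t=y,\ w_{t+m}=x\}.
\end{equation}

\begin{proof}[Proof of Corollary~\ref{cor:HJO}]
By \eqref{eq:gaussian}, each series $\mult N\nn/(q)_N$ has nonnegative
coefficients and constant term $1$. Theorem~\ref{thm:main} therefore bounds
the number of $\nn\in\mathcal C$ with $Q(\nn)=j$ by the coefficient of $q^j$
in $C_\cc(q)$, for every $j\in\ZZ$. Hence the series $Z_{a,b}$ converges
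coefficientwise and is the limit of the $F_N$. It follows that
$Z_{a,b}(q)=(q)_\infty C_\cc(q)$.

In the walk described by $w$, the $i$th step $y$ starts at $b-(ib\bmod a)$.
For $1\le i\le a$, these are $a$ consecutive integers. The step with index
$t$ starts at a vertex congruent to $at$ modulo $d$. Thus $\nu(m)$ is the
number of points of an arc of $a$ consecutive residues that leave the arc
under rotation by $am$. This number is $\min\{a,b,\dist(am,d\ZZ)\}$, and so
\eqref{eq:Borodin} gives \eqref{eq:HJO}.
\end{proof}

\section{A rank-two example}\label{sec:example}
We illustrate the two main computations for $(a,b)=(2,3)$. Here
$Y=\alpha+\beta$, where
\[
 \alpha=x_0x_2y_4x_1y_3,\qquad \beta=x_0x_2x_4y_6y_3.
\]
The four terms of $Y^2$ have the following sweeps and areas:
\[
 \begin{array}{c|cccc}
 m&\beta^2&\alpha\beta&\beta\alpha&\alpha^2\\ \hline
 \sw(m)&x^4y^2x^2y^2&x^5y^3xy&x^5y^2xy^2&x^6y^4\\
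 \area(\sw(m))&4&5&6&8
 \end{array}
\]
Thus $\ev{Y^2}=q^4(1+q+q^2+q^4)z^2$. This agrees with
Proposition~\ref{prop:power}, since $F_2(q)=\sum_{n=0}^2\qbin2nq^{n^2}$.

For the involution of Lemma~\ref{lem:exchange}, take $\sigma=\beta$ and
$\FF=\{\tau(\alpha)\}$, where $\tau(\alpha)=x_1x_3y_5x_2y_4$. The arc
$3\to0\to2$ is special, while $2\to4$ and $4\to6\to3$ are free. The last of
these is exchanged with $4\to1\to3$. This gives $\sigma'=\alpha$ and
$\FF'=\{\tau^2(\alpha)\}$, and indeed
\[
 \tau(\alpha)\,\beta
 =x_0\,x_1\,x_2^2\,(x_3y_3)(y_4x_4)\,y_5\,y_6
 =q\,\alpha\,\tau^2(\alpha).
\]

\end{document}
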